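# A NONCOMMUTATIVE LOGARITHM OF THE FOURIER TRANSFORM WITHOUT MOMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a convolution of joint laws of noncommuting, possibly unbounded, self-adjoint operators, and an analytic transform $L$ which linearizes it. No moments are assumed. On the coordinate lines, $L$ gives the logarithm of the Fourier transform, the $R$-transform, the $K$-transform and the composition rule for the $H$-transform. On a plane with one classical and one boolean line, its Taylor series is Lenczewski's cumulant generating function. We prove uniqueness and continuity theorems for $L$ under a condition which cannot be dropped. We then obtain a Lévy–Khintchine formula and a convergence criterion for arbitrary infinitesimal arrays.

## 1. Introduction

Lenczewski [L] studied the convolution of states on ${\bf C}\langle X,Y\rangle$ which comes from the addition rule
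$$X=X^{(1)}\otimes 1+1\otimes X^{(2)},\qquad Y=Y^{(1)}\otimes P+P\otimes Y^{(2)}, \tag{1.1}$$
where $P$ is the vacuum projection. It is classical in $X$ and boolean in $Y$. For states attached to measures with all moments finite, he proved that his admissible cumulants are additive [L, Theorem 4.4], and he computed their generating series [L, Theorem 7.3, Corollary 7.4]. This series has no meaning when moments are missing. He also proposed to look for a universal transform, on a noncommutative ${\bf R}^\infty$, which would include the $R$- and $H$-transforms.

The algebraic side has since been developed in general. Cumulants exist for exchangeability systems [Le] and for multi-faced universal products [MS], and rule (1.1) is one of the products classified in [GHU]. Combinatorial candidates for mixing tensor and free independence appear in [GV].

The analytic results closest to ours are of two types. Without moments, one can treat a single variable [BV, BP1, CG, F2, W1, W2], or a commuting pair under the bi-free or bi-boolean convolution [HW, HHW, GS]. For operator-valued laws with moments, there is a boolean-to-free limit theory [BPV]. We know of no analytic transform for (1.1) without moments, and of none which joins the Fourier and Voiculescu transforms.

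We construct such a transform. A law will be the joint distribution of any family $(X_j)_{j\in J}$ of self-adjoint operators in a vector state. Each index $j$ is declared classical, free, boolean or conditional. To a letter $\ell=(j,s)$, where $s$ is real, we attach a normalized exponential or resolvent $a$ of $X_j$, and put
$$\eta(\ell)=\frac{(1-P)a\Omega}{\langle\Omega,a\Omega\rangle},\qquad \theta(\ell)=a-\frac{aPa}{\langle\Omega,a\Omega\rangle}-(1-P).$$
With $\bar\ell=(j,-s)$, the transform of a word of length $q\ge2$ is
$$L_\mu(\ell_1\cdots\ell_q)=\langle\eta(\bar\ell_1),\theta(\ell_2)\cdots\theta(\ell_{q-1})\eta(\ell_q)\rangle. \tag{1.2}$$
Our main result (Theorem 4.2) is that
$$L_{\mu\star\nu}=L_\mu+L_\nu$$
for all laws, where $\star$ is a commutative and associative extension of (1.1). This removes the moment assumption from Lenczewski's theorem and gives a universal transform of the kind he proposed.

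The transform determines the law unless the Fourier transform of a classical marginal vanishes on an interval, and uniqueness can fail in that case. It also yields a description of all infinitely divisible laws and of all convergent infinitesimal arrays.

Two limitations should be noted. Each line carries one operator, and on two free (or two classical) lines $\star$ is not the usual multivariate free (or tensor) convolution. The monotone convolution, being noncommutative, enters only through conditional lines, by an observation of Franz [F1].

Section 2 introduces laws and words, and Section 3 the convolution. Additivity and the comparison with [L] are in Section 4. Section 5 treats uniqueness and continuity, and Section 6 the limit theorems.

## 2. Laws and words

Inner products are linear in the second argument. For a probability measure $m$ on ${\bf R}$, let $\widehat m$ be its Fourier transform. For $\zeta\notin{\bf R}$ put
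$$G_m(\zeta)=\int\frac{dm(x)}{\zeta-x},\qquad F_m=1/G_m,\qquad K_m(\zeta)=\zeta-F_m(\zeta).$$
Then ${\rm Im}\,K_m\le0$ on the upper half-plane. We use two known facts.

**(A)** [BV, BP1]. The function $F_m$ is injective on truncated cones at infinity. Its inverse is analytic near $iy$ for $|y|\ge y_0$, and $F_m^{-1}(iy)/iy\to1$ as $|y|\to\infty$. For a tight family, $y_0$ and this convergence are uniform. If $m_n\to m$ weakly, then $F_{m_n}^{-1}(iy)\to F_m^{-1}(iy)$. The function $\phi_m(z)=F_m^{-1}(z)-z=R_m(1/z)$ determines $m$ and is additive under $\boxplus$.

**(B)** [Bi, BB]. If $\lambda=\lambda^{(1)}\boxplus\lambda^{(2)}$, there are analytic self-maps $\omega_1,\omega_2$ of the upper half-plane with $\omega_r(\zeta)/\zeta\to1$ nontangentially at infinity and
$$F_\lambda=F_{\lambda^{(r)}}\circ\omega_r=\omega_1+\omega_2-\zeta .$$
We extend them to the lower half-plane by reflection. By (A), $\omega_r(F_\lambda^{-1}(iy))=F_{\lambda^{(r)}}^{-1}(iy)$ for large $|y|$.

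Fix a set $J$ of *lines*, each declared classical, free, boolean or conditional.

**Definition 2.1.** A *law* $\mu$ is given by a Hilbert space $H$, a unit vector $\Omega$, self-adjoint operators $X_j$, and probability measures $\lambda_j$, for $j\in J$. We write $\mu(a)=\langle\Omega,a\Omega\rangle$. The *marginal* $\mu_j$ is the spectral measure of $X_j$ at $\Omega$. The *reference measure* $\lambda_j$ equals $\mu_j$ on classical and free lines, equals $\delta_0$ on boolean lines, and is arbitrary on conditional lines. The *correlations* of $\mu$ are the numbers
$$\mu\big(g_1(X_{j_1})\cdots g_q(X_{j_q})\big),\qquad g_k\in C_b({\bf R}).$$
Laws with the same correlations and reference measures are identified. Convergence of laws means convergence of all correlations and weak convergence of the reference measures.

In each $g_k$ separately, a correlation is an integral against a finite complex measure.

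Let $P$ be the projection onto ${\bf C}\Omega$, let $Q=1-P$ and let $H_0=QH$. For a bounded operator $a$ with $\mu(a)\ne0$, put
$$\check a=a-\frac{aPa}{\mu(a)},\qquad \eta(a)=\frac{Qa\Omega}{\mu(a)}.$$
Thus $\check a=Q\check aQ$ is a Schur complement, and
$$a=\check a+\mu(a)\,|\Omega+\eta(a)\rangle\langle\Omega+\eta(a^*)|. \tag{2.1}$$
This is the only decomposition $a=D+c\,|\Omega+\xi\rangle\langle\Omega+\xi'|$ with $D=QDQ$ and $\xi,\xi'\in H_0$.

Suppose $X=\begin{pmatrix}\alpha&b^*\\ b&A\end{pmatrix}$ on ${\bf C}\Omega\oplus H_0$, with $\alpha\in{\bf R}$, $b\in H_0$ and $A$ self-adjoint. Block inversion gives, for $R=(\zeta-X)^{-1}$,
$$\check R=(\zeta-A)^{-1},\qquad \eta(R)=(\zeta-A)^{-1}b,\qquad \frac1{\mu(R)}=\zeta-\alpha-\langle b,(\zeta-A)^{-1}b\rangle. \tag{2.2}$$

We shall also need the following estimate. Let $a=c(1+g(X))$ vary so that $c\to1$, $\|g\|_\infty$ stays bounded and $\|g(X)\Omega\|\to0$. Then $aP-P$ and $Pa-P$ tend to $0$ in norm, so
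$$\|\check a-Q-g(X)\|\to0. \tag{2.3}$$

**Definition 2.2.** A *letter* is a pair $\ell=(j,s)$ with $j\in J$ and $s\in{\bf R}\setminus\{0\}$. Put $\bar\ell=(j,-s)$ and $z=1/(is)$. Given a law $\mu$, define
$$f_\ell(x)=e^{isx}-1,\qquad a_\ell(x)=\frac{e^{isx}}{\widehat{\mu_j}(s)}\qquad\text{on classical lines},$$
$$f_\ell(x)=\frac{x}{z-x},\qquad a_\ell(x)=\frac{z}{F_{\lambda_j}^{-1}(z)-x}\qquad\text{on the other lines}.$$
The letter is *allowed* if $a_\ell$ is defined. On a classical line this means $\widehat{\mu_j}(s)\neq0$. On the other lines it means that $|s|$ is small enough.

A *word* is a sequence $w=\ell_1\cdots\ell_q$, $q\ge1$, in which neighbouring letters lie on different lines. We write $j(w)$ for the line of $\ell_1$, and $\bar w=\bar\ell_q\cdots\bar\ell_1$.

Statements about non-classical letters are meant for $|s|<\epsilon_j$, where $\epsilon_j>0$ does not depend on the word. We write $a_\ell$ also for the operator $a_\ell(X_j)$. Note that
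$$a_{\bar\ell}=\overline{a_\ell},\qquad \mu(a_\ell)\ne0,\qquad \int a_\ell\,d\lambda_j=1. \tag{2.4}$$
Put $\rho(x)=x/\sqrt{1+x^2}$ and $h_\ell=f_\ell/\rho$. The function $h_\ell$ is bounded and continuous, with $h_\ell(0)=is$.

A family in $C_b({\bf R})$ is *total* if no nonzero finite complex measure annihilates it. Its span is then dense in $L^2$ of every finite measure. We say that $m$ has *thin zeros* if $\widehat m$ vanishes on no interval.

**Lemma 2.3.** *As $\ell$ runs over one line $j$, the families $\{1+f_\ell\}$ and $\{h_\ell\}$ are total. So is $\{a_\ell\}$, provided that $\mu_j$ has thin zeros when $j$ is classical.*

*Proof.* Let a measure annihilate $\{1+f_\ell\}$ or $\{a_\ell\}$. Either its Fourier transform vanishes on a dense set, or its Cauchy transform vanishes on an arc in each half-plane. In both cases the measure is zero.

Now let $m$ annihilate $\{h_\ell\}$. For $\ell\ne\ell'$, the product $f_\ell f_{\ell'}$ is a linear combination of the $f$'s. Hence $(1+f_\ell)h_{\ell'}$ is a linear combination of the $h$'s, and the first part gives $h_{\ell'}m=0$. The functions $h_{\ell'}$ have no common zero, so $m=0$. $\square$

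## 3. Convolution of laws

Let $\mu^{(1)},\mu^{(2)}$ be laws. Put $\lambda_j=\lambda_j^{(1)}*\lambda_j^{(2)}$ on classical lines and $\lambda_j=\lambda_j^{(1)}\boxplus\lambda_j^{(2)}$ on the others. Let
$$W={\bf C}\Omega\oplus H_0^{(1)}\oplus H_0^{(2)}\subset H^{(1)}\otimes H^{(2)}$$
be the range of $P_W=1\otimes P+P\otimes1-P\otimes P$. For each line we choose a self-adjoint operator $S_j$ on a space $W\oplus{\cal K}_j$, and we put $\Phi_j(g)=P_Wg(S_j)|_W$.

On a classical line, ${\cal K}_j=H_0^{(1)}\otimes H_0^{(2)}$, and $S_j$ is the generator of the group $e^{isX_j^{(1)}}\otimes e^{isX_j^{(2)}}$.

On any other line, take $\omega_1,\omega_2$ from (B) and set
$$R^{(r)}=(\omega_r(\zeta)-X_j^{(r)})^{-1},\qquad u(\zeta)=\Omega+\eta(R^{(1)})+\eta(R^{(2)}),$$
$$K(\zeta)=K_{\mu_j^{(1)}}(\omega_1(\zeta))+K_{\mu_j^{(2)}}(\omega_2(\zeta)),$$
$${\cal R}(\zeta)=\check R^{(1)}\oplus\check R^{(2)}+\frac{|u(\zeta)\rangle\langle u(\bar\zeta)|}{\zeta-K(\zeta)}. \tag{3.1}$$

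**Lemma 3.1.** *There is a self-adjoint $S_j$ with $\Phi_j\big((\zeta-x)^{-1}\big)={\cal R}(\zeta)$ for all $\zeta\notin{\bf R}$.*

*Proof.* The function ${\cal R}$ is analytic, and ${\cal R}(\bar\zeta)={\cal R}(\zeta)^*$. If both $X_j^{(r)}$ are bounded, block inversion as in (2.2) shows that ${\cal R}(\zeta)$ is the inverse of
$$\big(\zeta\oplus\omega_1(\zeta)\oplus\omega_2(\zeta)\big)-\big(X_j^{(1)}\otimes P+P\otimes X_j^{(2)}\big)|_W .$$
Hence ${\rm Im}\,{\cal R}(\zeta)\le0$ for ${\rm Im}\,\zeta>0$. In general, truncate the operators and keep $\omega_1,\omega_2$ fixed. The expression (3.1) converges strongly, so the inequality persists.

As $\zeta=iy\to i\infty$, we have $\zeta R^{(r)}\to1$ strongly. Therefore $\zeta\check R^{(r)}\to Q$, $u(\pm\zeta)\to\Omega$ and $K(\zeta)/\zeta\to0$. Thus $\zeta{\cal R}(\zeta)\to1$ strongly.

By Nevanlinna's theorem and polarization, ${\cal R}$ is the Cauchy transform of a normalized positive operator-valued measure. Take its minimal Naimark dilation. $\square$

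We now join the operators $S_j$ along $W$. This is the dilation behind the free products of Boca [Bo] and of Bożejko, Leinert and Speicher [BLS]. Let $E_i=L^2(\lambda_i)\ominus{\bf C}1$, and put
$${\cal N}_j=\bigoplus E_{i_1}\otimes\cdots\otimes E_{i_{q-1}}\otimes{\cal K}_{i_q},$$
where the sum is over $q\ge1$ and $j=i_1\ne i_2\ne\dots\ne i_q$. Let ${\cal N}_{\ne j}=\bigoplus_{i\ne j}{\cal N}_i$ and ${\cal H}=W\oplus\bigoplus_j{\cal N}_j$. Identifying $1\otimes{\cal N}_{\ne j}$ with ${\cal N}_{\ne j}$, we have for every $j$
$${\cal H}=(W\oplus{\cal K}_j)\oplus\big(L^2(\lambda_j)\otimes{\cal N}_{\ne j}\big).$$

**Definition 3.2.** The convolution $\mu^{(1)}\star\mu^{(2)}$ is the law given by ${\cal H}$, $\Omega$, the operators $X_j=S_j\oplus(x\otimes1)$ and the measures $\lambda_j$.

On a classical line its marginal is $\mu_j^{(1)}*\mu_j^{(2)}$. On the other lines, (3.1) shows that the marginal has $K$-transform $K$. By (B), this is the free convolution on free lines, and it is the boolean convolution [SW] on boolean lines. So the reference measures satisfy Definition 2.1. On conditional lines we obtain the conditionally free convolution [BLS, W2].

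If $\int g\,d\lambda_j=0$, then
$$g(X_j){\cal N}_{\ne j}\subset{\cal N}_j,\qquad g(X_j)\xi\in\Phi_j(g)\xi+{\cal K}_j\quad(\xi\in W). \tag{3.2}$$
Consequently, if $\int g_k\,d\lambda_{j_k}=0$ for all $k$ and $j_1\neq j_2\ne\dots\ne j_q$, then
$$\langle\Omega,g_1(X_{j_1})\cdots g_q(X_{j_q})\Omega\rangle=\langle\Omega,\Phi_{j_1}(g_1)\cdots\Phi_{j_q}(g_q)\Omega\rangle. \tag{3.3}$$

Call a correlation *basic* if its factors are exponentials on classical lines and belong to $C_0({\bf R})$ on the other lines. By totality, the basic correlations determine all correlations.

**Proposition 3.3.** *The law $\mu^{(1)}\star\mu^{(2)}$ depends only on the laws $\mu^{(1)},\mu^{(2)}$, and $\star$ is commutative. Suppose the marginals and reference measures on non-classical lines are kept fixed. Then pointwise convergence of the basic correlations of the summands implies the same for their convolution.*

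*Proof.* We use induction on the number of factors. Subtracting from each factor its $\lambda_j$-integral changes a basic correlation by a combination of shorter ones, so it suffices to consider (3.3). By uniform approximation we may replace the $C_0$-factors by resolvents.

The image under $\Phi_j$ of an exponential or a resolvent is a finite sum of tensor products. Each tensor factor is a polynomial in $P$ and in exponentials or resolvents of $X_j^{(r)}$. So (3.3) is a polynomial in basic correlations of the summands. Its coefficients depend only on marginals and reference measures, and the classical lines contribute only values of Fourier transforms. This proves the first and last assertions. Commutativity follows from the symmetry of the construction. $\square$

*Example 1.* Let $J$ consist of a classical line $X$ and a boolean line $Y$, with $Y^{(1)},Y^{(2)}$ bounded. On the boolean line $\omega_r(\zeta)=\zeta$ and $E_j={\cal K}_j=0$. So ${\cal H}=H^{(1)}\otimes H^{(2)}$, and Definition 3.2 is exactly (1.1). The state attached in [L] to a measure $m$ corresponds to $H=L^2(m)$, $\Omega=1$ and $X=Y=x$.

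## 4. The additive transform

**Definition 4.1.** For an allowed letter put $\eta(\ell)=\eta(a_\ell)$ and $\theta(\ell)=\check a_\ell-Q$. On words of length at least $2$, define $L_\mu$ by (1.2). On a single letter $\ell=(j,s)$, put
$$L_\mu(\ell)=\begin{cases}\log\widehat{\mu_j}(s)\pmod{2\pi i}&\text{if $j$ is classical},\\[2pt] z^{-1}K_{\mu_j}\big(F_{\lambda_j}^{-1}(z)\big)&\text{otherwise}.\end{cases}$$

Thus $L_\mu(\ell)=is\,R_{\mu_j}(is)$ on a free line, and $L_\mu(\ell)=is\,K_{\mu_j}(1/is)$ on a boolean line.

Expanding (1.2) expresses $L_\mu(w)$ as a polynomial in the numbers $1/\mu(a_\ell)$ and in correlations of the $a_\ell$. So it depends only on the law, and it is real-analytic in each non-classical parameter.

Write $\xi(w)=\theta(\ell_1)\cdots\theta(\ell_{q-1})\eta(\ell_q)\in H_0$. Since $\theta(\bar\ell)=\theta(\ell)^*$, we have
$$L_\mu(\bar w\ell w)=\langle\xi(w),\theta(\ell)\xi(w)\rangle\qquad\text{for $\ell$ not on the line $j(w)$}. \tag{4.1}$$

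**Theorem 4.2 (Additivity).** *For all laws $\mu^{(1)},\mu^{(2)}$ and all words $w$ allowed for both,*
$$L_{\mu^{(1)}\star\mu^{(2)}}(w)=L_{\mu^{(1)}}(w)+L_{\mu^{(2)}}(w). \tag{4.2}$$

*Proof.* For one classical letter this is clear. For any other single letter it follows from the formula for $K$ and the last sentence of (B).

Let $\ell$ be a letter on the line $j$. We claim that, for some $c\ne0$,
$$\Phi_j(a_\ell)=\check a_\ell^{(1)}\oplus\check a_\ell^{(2)}+c\,\big|\Omega+\eta^{(1)}(\ell)+\eta^{(2)}(\ell)\big\rangle\big\langle\Omega+\eta^{(1)}(\bar\ell)+\eta^{(2)}(\bar\ell)\big|. \tag{4.3}$$
On a non-classical line this is (3.1) at $\zeta=F_{\lambda_j}^{-1}(z)$, multiplied by $z$, because $zR^{(r)}=a_\ell^{(r)}$ at that point.

On a classical line, $a_\ell(S_j)=a_\ell^{(1)}\otimes a_\ell^{(2)}$ and $\mu^{(r)}(a_\ell^{(r)})=1$. Insert (2.1) in both factors and compress to $W$. The product of the two Schur complements compresses to $0$. The two mixed products give $\check a_\ell^{(1)}\oplus\check a_\ell^{(2)}$. The product of the rank one parts gives the last term of (4.3), with $c=1$.

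The space $W\oplus{\cal K}_j$ reduces $a_\ell$ and contains $\Omega$. By (4.3) and the uniqueness of (2.1),
$$\eta(\ell)\in\eta^{(1)}(\ell)+\eta^{(2)}(\ell)+{\cal K}_j,$$
$$\theta(\ell)\xi\in\big(\theta^{(1)}(\ell)\oplus\theta^{(2)}(\ell)\big)\xi+{\cal K}_j\qquad(\xi\in W\ominus{\bf C}\Omega).$$
On ${\cal N}_{\ne j}$ both $P$ and $Pa_\ell$ vanish, so $\theta(\ell)=a_\ell-1$ there. By (2.4) and (3.2), it follows that $\theta(\ell){\cal N}_{\ne j}\subset{\cal N}_j$.

Induction on the length of a word $v$ now gives
$$\xi(v)\in\xi^{(1)}(v)+\xi^{(2)}(v)+{\cal N}_{j(v)}.$$
For $w=\ell_1v$ we have $L(w)=\langle\xi(\bar\ell_1),\xi(v)\rangle$. The four spaces $H_0^{(1)}$, $H_0^{(2)}$, ${\cal N}_{j(w)}$ and ${\cal N}_{j(v)}$ are mutually orthogonal, so (4.2) follows. $\square$

*Example 2.* On a conditional line, let the summands have marginals $m_1,m_2$ and reference measures $\delta_0,m_2$. Let $m$ be the marginal of their convolution. For one letter, (4.2) reads
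$$F_{m_2}^{-1}(z)-F_m\big(F_{m_2}^{-1}(z)\big)=\big(z-F_{m_1}(z)\big)+\big(F_{m_2}^{-1}(z)-z\big).$$
This says that $F_m=F_{m_1}\circ F_{m_2}$, which is Muraki's rule for the $H$-transform [Mu].

We next identify the Taylor coefficients of $L_\mu$. Let $\kappa$ denote the admissible cumulants of [L, Definition 4.1], written on monomials in $X$ and $Y$.

**Proposition 4.3.** *On the plane of Example 1, let $X$ and $Y$ be bounded. For $w=(j_1,s_1)\cdots(j_q,s_q)$ with small $s_k$,*
$$L_\mu(w)=\sum_{n_1,\dots,n_q\ge1}\kappa\big(X_{j_1}^{n_1}\cdots X_{j_q}^{n_q}\big)\,\frac{(is_1)^{n_1}\cdots(is_q)^{n_q}}{\prod_{k:\ j_k\ {\rm classical}}n_k!}.$$

*Proof.* For one classical letter this is the definition of classical cumulants. For $n\ge1$ put
$$C_n(t_0,\dots,t_n)=\sum_{k_0,\dots,k_n\geq 0}\kappa(X^{k_0}Y\cdots YX^{k_n})\prod_i\frac{t_i^{k_i}}{k_i!}.$$
Let $U_i=e^{t_iX}/\mu(e^{t_iX})$ and $M_n(t_0,\dots,t_n)=\mu(U_0YU_1\cdots YU_n)$, so that $M_0=1$. The formula of [L, Lemma 7.1] separates the block containing the first $Y$. Written with exponential generating functions and divided by $\prod_i\mu(e^{t_iX})$, it reads
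$$M_n(t_0,\dots,t_n)=\sum_{k=1}^nC_k(t_0,\dots,t_k)\,M_{n-k}(t_k,\dots,t_n).$$

Now substitute $U_k=\check U_k+U_kPU_k$ in $M_n$ for $0<k<n$. Sort the terms by the first $k$ at which the second summand is chosen. This gives the same recursion, so
$$C_n=\mu\big(U_0Y\check U_1Y\cdots\check U_{n-1}YU_n\big).$$

For a classical letter with $t=is$, we have $\check U=Q+\theta$ and $U\Omega=\Omega+\eta$. Here $\theta$ and $\eta$ are the parts of positive degree in $t$. For a boolean letter, (2.2) gives
$$\theta=\sum_{n\ge1}(is)^n(QYQ)^n,\qquad \eta=\sum_{n\ge1}(is)^n(QY)^n\Omega,\qquad L_\mu=\sum_{n\ge1}(is)^n\mu\big(Y(QY)^{n-1}\big).$$
Substituting these in (1.2) and comparing with $C_n$ proves the formula. $\square$

Any finite set of moments of a measure is matched by a finitely supported measure. Hence Theorem 4.2 and Proposition 4.3 contain [L, Theorem 4.4].

## 5. Uniqueness and continuity

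**Theorem 5.1 (Uniqueness).** *Let the classical marginals of $\mu$ have thin zeros. Suppose $\nu$ has the same allowed classical letters and the same reference measures on conditional lines. If $L_\nu=L_\mu$, then $\nu=\mu$.*

*Proof.* One-letter words determine the marginals. So the two laws have the same functions $a_\ell$ and the same numbers $\mu(a_\ell)$.

Suppose that their correlations with fewer than $q$ factors agree. Expanding (1.2) gives
$$\mu(a_{\ell_1})\mu(a_{\ell_q})L_\mu(\ell_1\cdots\ell_q)=\mu(a_{\ell_1}\cdots a_{\ell_q})+\cdots.$$
Each omitted term either drops a factor or is cut by a $P$ into pieces with fewer than $q$ factors. Hence $\mu(a_{\ell_1}\cdots a_{\ell_q})=\nu(a_{\ell_1}\cdots a_{\ell_q})$. Applying Lemma 2.3 to one factor at a time, we conclude that all correlations with $q$ factors agree. $\square$

The condition on the zeros is sharp, already on the plane of [L].

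**Proposition 5.2.** *If $\widehat m$ vanishes on an interval, then there are two different laws on the plane of Example 1 with classical marginal $m$ and the same transform.*

*Proof.* For a probability measure $m'$, take $H=L^2(m)\oplus L^2(m')$, $\Omega=1\oplus0$ and $e=0\oplus1$. Let $X=x\oplus x$ and $Y=|e\rangle\langle\Omega|+|\Omega\rangle\langle e|$. By (2.2), a boolean letter has $\theta=0$ and $\eta=e/z$. So $m'$ enters the transform only through
$$\langle e,\theta(\ell)e\rangle=\widehat{m'}(s)/\widehat m(s)-1$$
for allowed classical letters. On the other hand, $\mu(Ye^{isX}Y)=\widehat{m'}(s)$ for all $s$.

Choose a nonzero smooth real even function with compact support inside the zero set of $\widehat m$. Its inverse Fourier transform is real and has integral $0$. The normalized positive and negative parts are two different choices of $m'$ which give the same transform. $\square$

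**Corollary 5.3.** *The convolution $\star$ is associative.*

*Proof.* Suppose first that the operators on classical lines are bounded. The classical marginals of both bracketings then have compact support, hence thin zeros. Theorems 4.2 and 5.1 show that the two bracketings agree. In general, truncate the operators on classical lines and pass to the limit in the basic correlations by Proposition 3.3. $\square$

**Theorem 5.4 (Continuity).** *Let $\mu_n$ be laws whose marginals and reference measures converge weakly, and let the limiting classical marginals have thin zeros. Consider the words which are allowed for these limits. Then $\mu_n$ converges to a law if and only if $L_{\mu_n}$ converges on all such words of length at least $2$, to a function $L$ satisfying*
$$\lim_{s\to0}L\big(\bar w\,(j,s)\,w\big)=0\qquad\text{whenever } j\ne j(w). \tag{5.1}$$
*The transform of the limit law then equals $L$ on these words.*

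*Proof.* By (A), the functions $a_\ell$ belonging to $\mu_n$ converge uniformly on ${\bf R}$ for each fixed allowed $\ell$.

Let $\ell=(j,s)$ and $s\to0$. By tightness and (A), we have $\|a_\ell-1-f_\ell\|_\infty\to0$ and $\|f_\ell(X_{nj})\Omega\|\to0$, uniformly in $n$. So (2.3) gives
$$\sup_n\|\theta_n(\ell)-f_\ell(X_{nj})\|\to0\qquad(s\to0). \tag{5.2}$$

If $\mu_n\to\mu$, then $L_{\mu_n}\to L_\mu$ by the expansion of (1.2). Condition (5.1) follows from (4.1), from (5.2) applied to $\mu$, and from dominated convergence.

Conversely, assume that $L$ exists and satisfies (5.1).

*Step 1: tightness.* Fix $w$ and $j\ne j(w)$. Let $m_n$ be the spectral measure of $X_{nj}$ at $\xi_n(w)$. These measures have bounded mass. By (4.1), (5.1) and (5.2),
$$\lim_{s\to0}\limsup_n\Big|\int f_{(j,s)}\,dm_n\Big|=0 .$$
On a non-classical line we use the inequality
$$m_n(|x|\ge1/|s|)\le-2\,{\rm Re}\int f_{(j,s)}\,dm_n .$$
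On a classical line we use the reverse Fatou lemma and
$$m_n(|x|\ge2/\delta)\le-\frac1\delta\int_{-\delta}^{\delta}{\rm Re}\int f_{(j,s)}\,dm_n\,ds .$$
In both cases $(m_n)$ is tight.

*Step 2: a limit law.* Take the ultraproduct of the Hilbert spaces along a free ultrafilter. It carries representations $\pi_j$ of $C_b({\bf R})$, and limit vectors $\Omega$ and $\xi(w)$. Call a vector *$j$-regular* if it lies in the closure of the range of $\pi_j(C_0({\bf R}))$. On the subspace of $j$-regular vectors, $\pi_j$ is the functional calculus of a self-adjoint operator. By tightness of the marginals and Step 1, all vectors in
$$\Xi_j=\{\Omega\}\cup\{\xi(w):j(w)\ne j\}$$
are $j$-regular.

Let $V$ be the closed span of $\Omega$ and all the $\xi(w)$. For $\ell$ on the line $j$ and $j(w)\ne j$, the definitions give
$$\pi_j(a_\ell)\Omega=c\,(\Omega+\xi(\ell)),\qquad \pi_j(a_\ell)\xi(w)=\xi(\ell w)+\xi(w)+c'\pi_j(a_\ell)\Omega,$$
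with scalars $c\neq0$ and $c'$. By Lemma 2.3, the $\pi_j$-cyclic subspace of each vector in $\Xi_j$ therefore lies in $V$. The same two formulas show that these cyclic subspaces together span $V$.

Hence, for every $j$, the space $V$ is $\pi_j$-invariant and consists of $j$-regular vectors. So $V$ carries a law whose correlations are the ultrafilter limits of those of $\mu_n$, and whose transform is $L$. By Theorem 5.1 this law does not depend on the ultrafilter. Thus $\mu_n$ converges to it. $\square$

## 6. Infinite divisibility and limit theorems

In this section each line is classical, free or boolean. A law is *infinitely divisible* if it is an $n$-fold convolution power for every $n$. The following data are an unbounded form of Schürmann's triples [S].

**Definition 6.1.** A *Lévy datum* $\Sigma$ consists of a Hilbert space together with self-adjoint operators $A_j$, vectors $v_j$ and real numbers $\gamma_j$, for $j\in J$. Identification and convergence of data refer to the $\gamma_j$ and to the numbers
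$$\langle v_i,g_1(A_{j_1})\cdots g_q(A_{j_q})v_j\rangle,\qquad g_k\in C_b({\bf R}).$$
Let $\sigma_j$ be the spectral measure of $A_j$ at $v_j$. For a letter $\ell=(j,s)$, and for a word with letters on the lines $j_1,\dots,j_q$, $q\ge2$, put
$$L_\Sigma(\ell)=is\gamma_j+\int\Big(f_\ell(x)-\frac{isx}{1+x^2}\Big)\frac{1+x^2}{x^2}\,d\sigma_j(x), \tag{6.1}$$
$$L_\Sigma(\ell_1\cdots\ell_q)=\big\langle v_{j_1},\,h_{\ell_1}(A_{j_1})f_{\ell_2}(A_{j_2})\cdots f_{\ell_{q-1}}(A_{j_{q-1}})h_{\ell_q}(A_{j_q})\,v_{j_q}\big\rangle. \tag{6.2}$$

The integrand in (6.1) is extended to $x=0$ by continuity. On a non-classical line, (6.1) equals $z^{-1}\big(\gamma_j+\int\frac{1+xz}{z-x}\,d\sigma_j\big)$. Thus it is the usual Lévy–Khintchine formula for each of the three convolutions, and it determines $(\gamma_j,\sigma_j)$.

**Lemma 6.2.** *A datum $\Sigma$ is determined by $L_\Sigma$. Suppose that data $\Sigma_n$ satisfy $\gamma_{nj}\to\gamma_j$ and $\sigma_{nj}\to\sigma_j$ weakly for all $j$. Then $\Sigma_n$ converges to a datum $\Sigma$ if and only if $L_{\Sigma_n}$ converges on words of length at least $2$ to a function satisfying (5.1). That function is then $L_\Sigma$.*

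*Proof.* For uniqueness it suffices to recover the numbers $\langle v_{j_1},g_1(A_{j_1})\cdots g_q(A_{j_q})v_{j_q}\rangle$ with $j_1\ne j_2\ne\dots\ne j_q$. For $q=1$ they are given by $\sigma_{j_1}$. For $q\ge2$, replacing each interior $f_\ell$ in (6.2) by $1+f_\ell$ adds only shorter terms. So induction and Lemma 2.3 apply.

For the second assertion put $\xi(w)=f_{\ell_1}(A_{j_1})\cdots f_{\ell_{q-1}}(A_{j_{q-1}})h_{\ell_q}(A_{j_q})v_{j_q}$. If $\ell$ lies on a line $j\ne j(w)$, then
$$L_\Sigma(\bar w\ell w)=\langle\xi(w),f_\ell(A_j)\xi(w)\rangle.$$
This proves necessity. For sufficiency, it also gives Step 1 of the proof of Theorem 5.4.

In Step 2, take $\Xi_j=\{v_j\}\cup\{\xi(w):j(w)\ne j\}$, and let $V$ be the closed span of all the $\xi(w)$. The vector $v_j$ is $j$-regular because $(\sigma_{nj})$ is tight. Let $\ell$ run over the line $j$. By Lemma 2.3, the cyclic subspace of $v_j$ is the closed span of the $\xi(\ell)$. The cyclic subspace of $\xi(w)\in\Xi_j$ is the closed span of $\xi(w)$ and the $\xi(\ell w)$.

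So $V$ is invariant and regular for every $j$, and it carries a limit datum. By the first assertion, this datum does not depend on the ultrafilter. $\square$

An array of laws $\mu_{nk}$, $1\le k\le k_n$, is *infinitesimal* if $\max_k\mu_{nk,j}(|x|\ge\epsilon)\to0$ for all $j$ and all $\epsilon>0$. Given $c_n\in{\bf R}^J$, let $\delta_{c_n}$ be the law with $H={\bf C}$ and $X_j=c_{nj}$, and put
$$\nu_n=\delta_{c_n}\star\mu_{n1}\star\cdots\star\mu_{nk_n}.$$
Centre the operators by
$$X^\circ_{nk,j}=X_{nk,j}-b_{nk,j},\qquad b_{nk,j}=\int_{|x|<1}x\,d\mu_{nk,j}.$$
The *row datum* $\Sigma_n$ lives on $\bigoplus_kH_{nk}$ and is given by
$$A_{nj}=\bigoplus_kX^\circ_{nk,j},\qquad v_{nj}=\bigoplus_k\rho(X^\circ_{nk,j})\Omega,$$
$$\gamma_{nj}=c_{nj}+\sum_k\Big(b_{nk,j}+\mu_{nk}\Big(\frac{X^\circ_{nk,j}}{1+(X^\circ_{nk,j})^2}\Big)\Big).$$

We use the one-dimensional limit theorem in the following form. It is in [GK] for the classical case, in [BP2, CG, BW] for the free case, and in [SW, W1] for the boolean case.

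**(C)** For each of the three convolutions, the marginals $\nu_{nj}$ converge weakly if and only if $\gamma_{nj}$ converges to some $\gamma_j$ and $\sigma_{nj}$ converges weakly to some finite measure $\sigma_j$. The limit is then the infinitely divisible measure given by (6.1).

**Theorem 6.3 (Limit theorem).** *For an infinitesimal array, $\nu_n$ converges to a law $\nu$ if and only if $\Sigma_n$ converges to a Lévy datum $\Sigma$. In that case $L_\nu=L_\Sigma$.*

*Proof.* Under either hypothesis, (C) shows that $\nu_{nj}$, $\gamma_{nj}$ and $\sigma_{nj}$ converge for every $j$. The limiting classical marginals are infinitely divisible, so their Fourier transforms have no zeros. By Theorem 5.4 and Lemma 6.2, it is enough to prove that
$$L_{\nu_n}(w)-L_{\Sigma_n}(w)\to0 \tag{6.3}$$
for words of length at least $2$.

For such words $L_{\delta_{c_n}}(w)=0$, so Theorem 4.2 gives $L_{\nu_n}(w)=\sum_kL_{\mu_{nk}}(w)$ for large $n$. On each line the marginals involved form a tight family. By (A) and analyticity, the identity therefore holds for non-classical parameters in an interval independent of $n$.

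Fix $\ell=(j,s)$ and drop the indices $n,k,j$ from $X^\circ$, $b$ and $\mu$. Put $\tau=\tau_{nk,j}=\|\rho(X^\circ)\Omega\|^2$. All estimates below are uniform in $k$. We have $b\to0$ and $\tau\to0$, while $\sum_k\tau_{nk,j}=\sigma_{nj}({\bf R})$ is bounded.

For $|b|\le1/2$,
$$\big|f_\ell(x-b)-is(x-b)1_{|x|<1}\big|\le C\rho(x-b)^2 .$$
Moreover, $\int_{|x|<1}(x-b)\,d\mu_j=b\,\mu_j(|x|\ge1)=O(\tau)$. Hence
$$\mu(f_\ell(X^\circ))=O(\tau),\qquad \|f_\ell(X^\circ)\Omega\|=O(\sqrt\tau). \tag{6.4}$$

Next, we claim that $a_\ell=c\,(1+g(X^\circ))$ with $c\to1$ and $\|(g-f_\ell)/\rho\|_\infty\to0$. On a classical line, take $g=f_\ell$ and $c=e^{isb}/\widehat{\mu_j}(s)$. On the other lines put $\zeta'=F_{\lambda_j}^{-1}(z)-b$, which tends to $z$ by (A). Then take $c=z/\zeta'$ and $g(x)=x/(\zeta'-x)$.

By (6.4) and this claim, $\beta=\mu(g(X^\circ))$ is $o(\sqrt\tau)$. Therefore
$$\eta(\ell)=\frac{g(X^\circ)\Omega-\beta\Omega}{1+\beta}=f_\ell(X^\circ)\Omega+o(\sqrt\tau).$$
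Also $\|\theta(\ell)-f_\ell(X^\circ)\|\to0$ by (2.3). Substitution in (1.2) gives
$$L_{\mu_{nk}}(w)=\mu_{nk}\big(f_{\ell_1}(X^\circ_{nk,j_1})\cdots f_{\ell_q}(X^\circ_{nk,j_q})\big)+o\big(\sqrt{\tau_{nk,j_1}\tau_{nk,j_q}}\big).$$
Since $h_\ell\rho=f_\ell$, the main terms sum over $k$ to $L_{\Sigma_n}(w)$. The errors sum to $o(1)$ by the Cauchy–Schwarz inequality. This proves (6.3). $\square$

**Theorem 6.4 (Lévy–Khintchine formula).** *For every Lévy datum $\Sigma$ there is a unique law $\nu_\Sigma$ with transform $L_\Sigma$. The map $\Sigma\mapsto\nu_\Sigma$ is a bijection onto the infinitely divisible laws. These laws are exactly the limits of row convolutions of infinitesimal arrays.*

*Proof.* Uniqueness of $\nu_\Sigma$ follows from Theorem 5.1, and injectivity from Lemma 6.2. Write $\Sigma/n$ for the datum obtained by replacing $v_j,\gamma_j$ with $v_j/\sqrt n,\gamma_j/n$. Then $L_{\Sigma/n}=L_\Sigma/n$.

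We first prove existence when all lines are boolean. Suppose each $v_j$ lies in the domain of $A_j$. Adjoin a vector $\Omega$ and put
$$X_j=\begin{pmatrix}\alpha_j&b_j^*\\ b_j&A_j\end{pmatrix},\qquad b_j=(1+A_j^2)^{1/2}v_j,\qquad \alpha_j=\gamma_j+\int x\,d\sigma_j .$$
By (2.2) we have $\theta(\ell)=f_\ell(A_j)$ and $\eta(\ell)=h_\ell(A_j)v_j$, and the one-letter values are given by (6.1). So this law has transform $L_\Sigma$.

For general $v_j$, use $1_{[-N,N]}(A_j)v_j$ and let $N\to\infty$. The $K$-transforms of the marginals converge to $\gamma_j+\int\frac{1+xz}{z-x}\,d\sigma_j$, which is the $K$-transform of a probability measure [SW]. So the marginals converge weakly, and Theorem 5.4 provides the required law.

Now let the lines be of arbitrary kinds. Let $\mu_n$ be the law just constructed for $\Sigma/n$, with all lines regarded as boolean. Rows consisting of $n$ copies of $\mu_n$ form an infinitesimal array. With all lines boolean, every row convolution equals $\mu_1$. By Theorem 6.3 and Lemma 6.2, the row data therefore converge to $\Sigma$.

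The row data do not depend on the kinds of the lines. We may thus apply Theorem 6.3 again with the original kinds. It shows that $\mu_n^{\star n}$ converges to a law with transform $L_\Sigma$.

By Theorems 4.2 and 5.1, $\nu_\Sigma=(\nu_{\Sigma/n})^{\star n}$, so $\nu_\Sigma$ is infinitely divisible. Conversely, the roots of an infinitely divisible law form an infinitesimal array, because their marginals are roots of infinitely divisible measures. Finally, by Theorem 6.3 every limit of an infinitesimal array has the form $\nu_\Sigma$. $\square$

Since $\Sigma_n$ does not involve the kinds of the lines, we obtain a joint form of the Bercovici–Pata theorem [BP1].

**Corollary 6.5.** *If the row convolutions of an infinitesimal array converge for one assignment of the kinds classical, free and boolean to the lines, then they converge for every assignment. All the limits have the same Lévy datum.* $\square$

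*Example 3.* Take an infinitesimal array of probability measures $m_{nk}$. As in Example 1, let every $X_{nk,j}$ be multiplication by $x$ on $L^2(m_{nk})$, and let $c_{nj}$ be independent of $j$. The numbers in Definition 6.1 then equal $\int g_1\cdots g_q\,d\sigma_n$.

Consequently, convergence of any one of the classical, free and boolean row convolutions implies convergence of their joint law. The limit datum is $A_j=x$, $v_j=1$, $\gamma_j=\gamma$ on $L^2(\sigma)$.

For $\gamma=0$ and $\sigma=\delta_0$, the limit couples the Gaussian, semicircle and Bernoulli laws. Its transform equals $-s_1s_2$ on words of length $2$ and vanishes on longer words.
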